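\documentclass[12pt,a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\one{{\mathbf 1}}
\def\ord{{\rm ord}}

\begin{document}

\title[Isolated Calabi-Yau hypersurfaces]{Isolated Calabi-Yau hypersurfaces in weighted projective spaces and Reid's fantasy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Calabi-Yau varieties with canonical singularities of any sufficiently large dimension cannot all be connected to each other, even if one allows finite coverings and finite quotients in addition to deformations and birational maps. For every large $d$ we construct at least $2^{d^2/6}$ pencils of terminal Calabi-Yau hypersurfaces in $d$-dimensional weighted projective spaces, each of which is closed under all these operations. The pencils come from Mavlyutov pairs of pseudoreflexive simplices, which we obtain by a probabilistic argument. None of their members has a mirror. So the failure of mirror symmetry for Mavlyutov pairs found by Batyrev cannot in general be repaired by geometric transitions or by orbifolding.
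\end{abstract}

\maketitle

\section{Introduction}

By a {\em Calabi-Yau variety} we mean a normal complex projective variety $X$ with canonical singularities and $K_X\sim 0$. Toric geometry supplies a great number of them. Let $M\cong\Z^d$ and $N$ be dual lattices. For a polytope $\Delta\subset M_\R$ having $0$ in its interior we put
\[ \Delta^*:=\{y\in N_\R\;:\;\ord_\Delta(y)\geq -1\},\qquad \ord_\Delta(y):=\min_{x\in\Delta}\langle x,y\rangle, \]
and we write $\Delta^\vee$ for the convex hull of $\Delta^*\cap N$. Batyrev \cite{Bat17} proved that a nondegenerate hypersurface with such a Newton polytope $\Delta$ is birational to a Calabi-Yau variety exactly when $0$ is also an interior point of $\Delta^\vee$ (see also \cite{ACG16}). Then $\Delta$ is called {\em almost pseudoreflexive}. If moreover $\Delta^{\vee\vee}=\Delta$, then $\Delta$ is {\em pseudoreflexive} and $(\Delta,\Delta^\vee)$ is a {\em Mavlyutov pair} \cite{Mav11}.

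Two $(d-1)$-dimensional Calabi-Yau varieties $X$ and $Y$ can be mirror to each other only if their stringy $E$-functions \cite{Bat98} satisfy
\begin{equation}\label{mirror}
E_{\rm str}(X;u,v)=(-u)^{d-1}E_{\rm str}(Y;u^{-1},v).
\end{equation}
This identity holds for the hypersurfaces attached to $\Delta$ and $\Delta^\vee$ if $\Delta$ is reflexive, i.e., if $\Delta^\vee=\Delta^*$ \cite{Bat94,BB96}. It fails for some other Mavlyutov pairs \cite[Section 5]{Bat17}.

One may hope that such a failure is only a defect of the chosen variety. For instance, the nodal hypersurfaces with non-integral stringy Euler number in \cite[Section 4]{Bat17} can be deformed to smooth ones, which do have mirrors. Behind this hope stands {\em Reid's fantasy} \cite{Rei87}. In the projective form given to it by Gross \cite{Gro97}, it predicts that simply connected Calabi-Yau threefolds are joined to each other by {\em geometric transitions}, i.e., by birational contractions followed by deformations. Morrison \cite{Mor99} proposed to transport mirror symmetry along such transitions.

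Connectedness is known for complete intersection threefolds in products of projective spaces \cite{GH88} and for hypersurfaces in weighted projective $4$-spaces \cite{CGGK96,ACJM96}. Kreuzer and Skarke deduced from their classification that any two reflexive polytopes of dimension $3$, or of dimension $4$, are joined by a chain of inclusions \cite{KS98,KS00}. In these dimensions every almost pseudoreflexive polytope lies in a reflexive one \cite[Section 3]{Bat17}, so all toric Calabi-Yau hypersurfaces are connected. More conceptual approaches to the connectedness problem can be found in \cite{Miu22,AGNT26}.

In higher dimension one has to admit singular varieties, because crepant resolutions need not exist. Quotient singularities of codimension at least $3$ are rigid \cite{Sch71}, so one can remove deformations of a variety artificially by dividing it by a finite group. We therefore use a very weak notion of connectedness, in which quotients can also be undone.

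\begin{definition}\label{web}
Two Calabi-Yau varieties of the same dimension are {\em linked} if one of the following conditions holds:

(B) they are birational;

(F) one of them admits a finite surjective morphism to the other;

(D) they are fibres of a flat projective morphism to a connected scheme of finite type over $\C$, all of whose closed fibres are Calabi-Yau varieties.

The classes of the equivalence relation generated by links are called {\em components of the Calabi-Yau web}.
\end{definition}

Flops, geometric transitions and the orbifolding used in mirror constructions are all compositions of links. Our main result (Theorem \ref{main}) says that for every sufficiently large $d$ there are at least $2^{d^2/6}$ different pencils of hypersurfaces
\[ X_\psi\subset\P(w_1,\ldots,w_{d+1}),\qquad \psi\in\C, \]
with the following properties:
\begin{itemize}
\item {\em every $X_\psi$ is a terminal Calabi-Yau variety with divisor class group $\Z$ and without nontrivial coverings \'etale in codimension one;}
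\item {\em the pencil is a whole component of the Calabi-Yau web;}
\item {\em no $X_\psi$ satisfies \eqref{mirror} with any Calabi-Yau variety $Y$.}
\end{itemize}
In particular, $X_\psi$ is not connected to a Calabi-Yau manifold or orbifold, nor to a hypersurface defined by a reflexive polytope.

In Section 2 we consider polynomials with $d+1$ terms in $d+1$ variables, together with their transposes. The transposition is that of Berglund and H\"ubsch \cite{BH93}, applied as in \cite{CdOK95,ACG16} to polynomials that are not quasi-smooth. We formulate an arithmetic condition under which the two Newton simplices form a Mavlyutov pair and are not related by inclusion to any other almost pseudoreflexive polytope (Theorem \ref{pair}).

In Section 3 we show that this condition can be satisfied (Theorem \ref{exist}). For a random matrix of exponents one expects no further monomials of the same degree. However, the Calabi-Yau condition is an exact diophantine equation which such a matrix will hardly ever satisfy. We solve this equation by corrections in a narrow band along the diagonal, and we keep enough randomness to exclude further monomials on both sides.

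In Section 4 we study the hypersurfaces $X_\psi$ (Theorem \ref{geom}). In Section 5 we determine all Calabi-Yau varieties linked to them (Theorem \ref{closed}). The links there are not assumed to be toric. In Section 6 we find a pole of the stringy $E$-function of $X_\psi$ and complete the proof of the main result.

\section{Isolated Mavlyutov pairs}

We put $n:=d+1$ and $\one:=(1,\ldots,1)\in\Z^n$. Let $J$ and $K$ be the sets of odd and of even numbers in $\{1,\ldots,n\}$. We fix primes $p_1<\cdots<p_n$. For a real matrix $G=(g_{kj})_{k\in K,\,j\in J}$ we set
\[ \varphi(G):=\sum_{k\in K,\,j\in J}\frac{g_{kj}}{p_kp_j}. \]
If the $g_{kj}$ are nonnegative integers, we consider the polynomial
\[ W=\sum_{i=1}^n z^{a_i}:=\sum_{j\in J}z_j^{p_j}+\sum_{k\in K}z_k^{p_k}\prod_{j\in J}z_j^{g_{kj}}. \]
Let $A$ be the invertible matrix with rows $a_1,\ldots,a_n$. The solutions of $Aq=\one$ and $A^Tq^\vee=\one$ are
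\[ q_j=\frac1{p_j},\quad q_k=\frac1{p_k}\Big(1-\sum_{j\in J}\frac{g_{kj}}{p_j}\Big),\qquad
q^\vee_k=\frac1{p_k},\quad q^\vee_j=\frac1{p_j}\Big(1-\sum_{k\in K}\frac{g_{kj}}{p_k}\Big). \]

\begin{definition}
An integral matrix $G$ is {\em admissible} if $0\leq g_{kj}<\min(p_k,p_j)$ for all $k,j$, all numbers $q_i,q_i^\vee$ are positive, and
\begin{equation}\label{cy}
\varphi(G)=\sum_{i=1}^n\frac1{p_i}-1.
\end{equation}
An admissible matrix is {\em isolated} if it satisfies two further conditions:

(I1) the only vectors $x\in\Z^n_{\geq0}$ with $\langle x,q\rangle=1$ are $\one$ and the rows of $A$, and the only vectors $y\in\Z^n_{\geq0}$ with $\langle y,q^\vee\rangle=1$ are $\one$ and the columns of $A$;

(I2) every row and every column of $G$ has at least five nonzero entries, and the row $k=2$ and the column $j=1$ have no zero entries.
\end{definition}

\begin{remark}\label{symm}
Equation \eqref{cy} is equivalent to $\sum_iq_i=1$ and also to $\sum_iq_i^\vee=1$. Transposing $A$ amounts to interchanging $J$ and $K$, and the definition is symmetric under this operation. So every statement below has a transposed version with the same proof. We mark the transposed objects by $^\vee$.
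\end{remark}

\begin{prop}\label{weights}
Let $G$ be admissible. Put $h:=\prod_{j\in J}p_j$ and $w_i:=hq_i$.

{\rm (i)} The $w_i$ are positive integers with sum $h$ and greatest common divisor $1$. For $j\in J$, one has $p_j\nmid w_i$ if and only if either $i=j$, or $i\in K$ and $g_{ij}\neq0$.

{\rm (ii)} If $x\in\Z^n$ and $\langle x,q\rangle\in\Z$, then
\begin{equation}\label{cong}
x_j\equiv\sum_{k\in K}g_{kj}x_kp_k^{-1}\pmod{p_j}\qquad\forall j\in J.
\end{equation}

{\rm (iii)} If in addition $c$ is an integer with $x_k\equiv c\pmod{p_k}$ for all $k\in K$, then $x=c\one+\sum_it_ia_i$ with $t_i\in\Z$, and $\langle x,q\rangle=c+\sum_it_i$.
\end{prop}

\begin{proof}
(i) For $k\in K$, the prime $p_k$ does not occur in the denominator of any $q_i$ with $i\neq k$. Since $\sum_iq_i=1$, it does not occur in the denominator of $q_k$ either. Hence all $w_i$ are integers. The divisibility statement follows from $w_j=h/p_j$ and $p_kw_k=h-\sum_jg_{kj}h/p_j$. Already the $w_j$ $(j\in J)$ have greatest common divisor $1$.

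(ii) This follows by reading the identity
\[ \langle x,q\rangle=\sum_{k\in K}\frac{x_k}{p_k}+\sum_{j\in J}\frac1{p_j}\Big(x_j-\sum_{k\in K}\frac{g_{kj}x_k}{p_k}\Big) \]
$p_j$-adically.

(iii) Put $t_k:=(x_k-c)/p_k$. The vector $x-c\one-\sum_kt_ka_k$ vanishes at all indices in $K$. By (ii), its $j$-th coordinate is divisible by $p_j$ for every $j\in J$.
\end{proof}

From now on $\C[z_1,\ldots,z_n]$ is graded by $\deg z_i=w_i$.

\begin{prop}\label{unique}
If $G$ is isolated, then $z_i$ is the only monomial of degree $w_i$. In particular, for each $i$ the $n$ numbers $0$ and $w_l$ $(l\neq i)$ are pairwise incongruent modulo $w_i$.
\end{prop}

\begin{proof}
Another monomial of degree $w_i$ would not contain $z_i$. Its product with $\prod_{l\neq i}z_l$ would have degree $h$ and involve exactly $n-1$ variables. But by (I1) and (I2) a monomial of degree $h$ involves either all variables or at most $|J|+1\leq n-4$ of them. A congruence as in the second statement would give a second monomial of some degree $w_l$.
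\end{proof}

We put
\[ M:=\{x\in\Z^n\;:\;\langle x,w\rangle=0\},\qquad N:=\Z^n/\Z w,\qquad m_i:=a_i-\one\in M. \]
Let $\nu_1,\ldots,\nu_n\in N$ be the images of the standard basis. They span the rays of the fan of $\P(w)=\P(w_1,\ldots,w_n)$.

\begin{theorem}\label{pair}
Let $G$ be isolated and $\Delta:={\rm Conv}(m_1,\ldots,m_n)$. Then the $m_i$ generate $M$, they satisfy $\sum_iq_i^\vee m_i=0$, and
\[ \Delta^*\cap N=\{0,\nu_1,\ldots,\nu_n\},\qquad (\Delta^\vee)^*\cap M=\{0,m_1,\ldots,m_n\}. \]
So $(\Delta,\Delta^\vee)$ is a Mavlyutov pair of simplices. No other almost pseudoreflexive polytope contains $\Delta$ or is contained in $\Delta$.
\end{theorem}

\begin{proof}
By the Chinese remainder theorem, \ref{weights}(iii) applies to every $x\in M$. It gives $c=-\sum_it_i$ and $x=\sum_it_im_i$. We have $\sum_iq^\vee_im_i=A^Tq^\vee-\one=0$ and $\sum_iw_i\nu_i=0$. So both the $m_i$ and the $\nu_i$ are the vertices of a simplex with $0$ in its interior.

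For $\nu\in\Delta^*\cap N$, the vector $y$ with $y_i=\langle m_i,\nu\rangle+1$ is nonnegative and satisfies $\langle y,q^\vee\rangle=1$. It determines $\nu$. The points $0$ and $\nu_l$ give $\one$ and the $l$-th column of $A$. Hence (I1) implies the first equality. A point $m\in M$ lies in $(\Delta^\vee)^*$ if and only if $m+\one$ is nonnegative, so (I1) implies the second one.

Let $\Delta_1$ be almost pseudoreflexive. If $\Delta_1\subseteq\Delta$, then $\Delta_1$ must contain all $m_i$. If $\Delta_1\supseteq\Delta$, then $\Delta_1^\vee\subseteq\Delta^\vee$ must contain all $\nu_i$, and $\Delta_1\subseteq\Delta^{\vee\vee}=\Delta$.
\end{proof}

\section{The existence of isolated matrices}

We fix $\varepsilon:=10^{-4}$. In this section $n$ tends to infinity. All implied constants are absolute, and all estimates are uniform in the random choices.

\begin{definition}
Some primes are called {\em independent} if they satisfy no nontrivial linear relation with integral coefficients of absolute value at most $5/\varepsilon$.
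\end{definition}

Our first statement describes the changes of a $2\times2$ submatrix that preserve $\varphi$.

\begin{prop}\label{square}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be independent primes in an interval $[y,2y]$. Let $\Lambda$ be the rank $3$ lattice of integral $2\times2$ matrices $\eta$ with $\sum_{k,j}\eta_{kj}/(\alpha_k\beta_j)=0$.

{\rm (i)} Every element of $\Lambda_\R$ differs from an element of $\Lambda$ by at most $\varepsilon y$ in each entry.

{\rm (ii)} The set $U\subset\Lambda$ of matrices with all $|\eta_{kj}|\leq\varepsilon y$ has at least $\varepsilon^3y/16$ elements. Two different elements of $U$ differ in each of the four entries.
\end{prop}

\begin{proof}
(i) The matrices
\[ \rho_1=\begin{pmatrix}\beta_1&-\beta_2\\0&0\end{pmatrix},\;\;
\rho_2=\begin{pmatrix}0&0\\\beta_1&-\beta_2\end{pmatrix},\;\;
\gamma_1=\begin{pmatrix}\alpha_1&0\\-\alpha_2&0\end{pmatrix},\;\;
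\gamma_2=\begin{pmatrix}0&\alpha_1\\0&-\alpha_2\end{pmatrix} \]
belong to $\Lambda$, span $\Lambda_\R$, have Euclidean length at most $3y$, and satisfy
\[ \alpha_1\rho_1-\alpha_2\rho_2=\beta_1\gamma_1-\beta_2\gamma_2. \]
A nonzero vector of the dual lattice takes integral values on them, and these values give a nontrivial relation between our primes. So one of the values exceeds $5/\varepsilon$ in absolute value, and the vector has length at least $5/(3\varepsilon y)$. By the transference theorem \cite{Ban93}, the covering radius of a rank $3$ lattice times the length of a shortest nonzero dual vector is at most $3/2$. Hence the covering radius of $\Lambda$ is less than $\varepsilon y$.

(ii) Put $H:=\lfloor\varepsilon y\rfloor$. On the $(H+1)^4$ integral matrices with entries in $[0,H]$, the function $\alpha_1\alpha_2\beta_1\beta_2\sum\eta_{kj}/(\alpha_k\beta_j)$ takes integral values in $[0,16Hy^2]$. So it has a fibre with at least $(H+1)^3/(16y^2)\geq\varepsilon^3y/16$ elements. Subtracting one element of this fibre from all of them, we obtain elements of $U$.

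Every $\eta\in\Lambda$ satisfies $\eta_{1j}\alpha_1^{-1}+\eta_{2j}\alpha_2^{-1}\equiv0\pmod{\beta_j}$, and similar congruences hold for the rows. If all $|\eta_{kj}|<y$, then a zero entry forces its row and its column to vanish, and hence $\eta=0$. We apply this to the difference of two elements of $U$.
\end{proof}

\begin{prop}\label{primes}
One can choose primes $p_1<\cdots<p_n=:P$, depending on $n$, with the following properties for large $n$:

{\rm (i)} any four consecutive ones are independent, and $\max_ip_{i+1}/p_i\to1$;

{\rm (ii)} both $\sum_{j\in J}1/p_j$ and $\sum_{k\in K}1/p_k$ tend to $11/20$;

{\rm (iii)} $P\asymp n\log n$, $p_i\geq P/3$ for $i>n/2$, and $p_1\geq n^\kappa$ for a constant $\kappa>0$.
\end{prop}

\begin{proof}
Put $L:=(10/\varepsilon+1)^4+1$ and divide the sequence of all primes into blocks of $L$ consecutive primes. We choose successively a prime $\pi_t$ in the $t$-th block so that $\pi_t$ and its three predecessors (as far as they exist) are independent. This is possible because fewer than $L$ values are forbidden. By the prime number theorem, $\pi_t\sim Lt\log t$.

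Let $t=t(n)$ be the least integer with $\sum_{i=1}^n1/\pi_{t+i}\leq11/10$, and put $p_i:=\pi_{t+i}$. Since $\sum1/\pi_t$ diverges, $t(n)\to\infty$. This gives (i). By minimality of $t$, we have $\sum_i1/p_i>11/10-1/\pi_t$. The two sums in (ii) differ by at most $1/p_1$, so (ii) follows. Finally,
\[ \sum_{i=1}^n\frac1{p_i}=\frac{1+o(1)}L\log\frac{\log(t+n)}{\log t}. \]
Hence $\log t/\log(t+n)$ tends to a constant strictly between $0$ and $1$. This implies (iii).
\end{proof}

We fix these primes. By (iii), one has $\sum_{i>n/2}1/p_i\to0$.

For $1\leq s\leq n-3$, the {\em $s$-th square} is the set of the four positions $(k,j)\in K\times J$ with $s\leq k,j\leq s+3$. Proposition \ref{square} with $y=p_s$ gives a lattice $\Lambda_s$ and a subset $U_s$ of matrices supported on this square. The union of all squares is the {\em band} $|k-j|\leq3$. Every position lies in at most three squares, and every row or column contains at most four positions of the band. We construct a random matrix $G$ in three steps.

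\medskip
{\em Step 1.} For $\max(k,j)>n/2$ let $\xi_{kj}\in\{0,1\}$ be independent uniform random variables. For the other positions put $\xi_{kj}:=0$. We define $B=(b_{kj})$ by $b_{kj}:=\xi_{kj}+1$ if $k=2$ or $j=1$, and by $b_{kj}:=\xi_{kj}$ otherwise. Then $\varphi(B)=o(1)$, and all sums $\sum_jb_{kj}/p_j$ and $\sum_kb_{kj}/p_k$ are at most $11/20+o(1)$.

\medskip
{\em Step 2.} Put $\delta:=\sum_i1/p_i-1-\varphi(B)=1/10+o(1)$. The numbers $1/(p_kp_j)$ with $(k,j)$ in the band generate the group $(p_1\cdots p_n)^{-1}\Z$, which contains $\delta$. So there is an integral matrix $G'$ supported on the band with $\varphi(G')=\delta$.

The real matrix $G''$ with entries $\tau p_j$ on the band and $0$ elsewhere has $\varphi(G'')=\tau(11/5+o(1))$. We choose $\tau=1/22+o(1)$ so that $\varphi(G'')=\delta$. Since consecutive squares overlap, the kernel of $\varphi$ on the real matrices supported on the band is $\sum_s(\Lambda_s)_\R$. We decompose $G''-G'$ accordingly, round each summand by \ref{square}(i), and add the results to $G'$. This gives an integral matrix $G_0$ supported on the band such that $\varphi(G_0)=\delta$ and each band entry differs from $\tau p_j$ by at most $3\varepsilon p_j$. We fix one such $G_0$ for each $B$.

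\medskip
{\em Step 3.} We choose $\eta^{(s)}\in U_s$ uniformly, independently of each other and of $B$, and set
\[ G:=B+G_0+\sum_{s=1}^{n-3}\eta^{(s)}. \]

\medskip
This matrix always satisfies \eqref{cy}. On the band we have $|g_{kj}-\tau p_j|\leq6\varepsilon p_j+2$, so these entries are positive. Since $1/22+6\varepsilon<1/21$ and $11/20+4/21<3/4$, we obtain for large $n$
\begin{equation}\label{bounds}
0\leq g_{kj}\leq\frac{\min(p_k,p_j)}{21},\qquad q_i\geq\frac1{4p_i},\qquad q_i^\vee\geq\frac1{4p_i}.
\end{equation}
So $G$ is always admissible. If $x\in\Z^n_{\geq0}$ and $\langle x,q\rangle=1$, then $(x_k)_{k\in K}$ belongs to the set
\[ \mathcal V:=\Big\{v\in\Z_{\geq0}^K\;:\;\sum_{k\in K}\frac{v_k}{p_k}\leq4\Big\}, \]
which does not depend on $G$. Note that $\sum_kv_k\leq4P$ for $v\in\mathcal V$.

\begin{definition}
A vector $v\in\mathcal V$ is {\em standard} if one of its coordinates $c$ satisfies $v_k\equiv c\pmod{p_k}$ for all $k\in K$.
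\end{definition}

\begin{prop}\label{standard}
Let $n$ be large, $x\in\Z^n_{\geq0}$ and $\langle x,q\rangle=1$. If $(x_k)_{k\in K}$ is standard, then $x$ is $\one$ or a row of $A$.
\end{prop}

\begin{proof}
We have $0\leq c\leq4P$. There are at least $n/5$ indices $k>n/2$ in $K$, and for them $\lfloor c/p_k\rfloor\leq12$. So at least $n/65$ of them have the same quotient $l=\lfloor c/p_k\rfloor$. For these indices $x_k\geq c-lp_k\geq0$. If $l\geq1$, the numbers $c-lp_k$ are pairwise different, so their sum is at least a constant times $n^2$. This contradicts $\sum_kx_k\leq4P$. Hence $l=0$ and $c\leq260P/n<p_1/2$.

Write $x=c\one+\sum_it_ia_i$ as in \ref{weights}(iii). For $k\in K$ the integers $t_k=(x_k-c)/p_k$ are nonnegative, and their sum is at most $4$. For $j\in J$ we get from \eqref{bounds}
\[ 0\leq x_j=c+\sum_kt_kg_{kj}+t_jp_j<(1+t_j)p_j. \]
So $c$ and all $t_i$ are nonnegative integers, and their sum is $1$.
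\end{proof}

For $v\in\mathcal V$ and $j\in J$, let $u_j(v)\in\{0,\ldots,p_j-1\}$ be the residue of $\sum_kg_{kj}v_kp_k^{-1}$ modulo $p_j$. If $v$ comes from a vector $x\in\Z^n_{\geq0}$ with $\langle x,q\rangle=1$, then $x_j\geq u_j(v)$ by \eqref{cong}. Therefore
\begin{equation}\label{bad}
\sum_{j\in J}\frac{u_j(v)}{p_j}\leq1.
\end{equation}

\begin{prop}\label{random}
With probability $1-o(1)$, no nonstandard $v\in\mathcal V$ satisfies \eqref{bad}.
\end{prop}

\begin{proof}
A {\em jump} of $v$ is an index $k\in K$ with $k+2\leq n$ and $v_k\neq v_{k+2}$. A vector with $r$ jumps is determined by their positions and by $r+1$ nonnegative integers with sum at most $4P$. So the number of such vectors is at most
\begin{equation}\label{count}
\binom nr\binom{4P+r+1}{r+1}.
\end{equation}
We fix a nonstandard $v$ with $r$ jumps and estimate the probability of \eqref{bad}.

\medskip
{\em Case 1: $r\leq n^{3/4}$.} Here we use the randomness of $B$. Consider the indices $j\in J$ with $j>n/2$. For all but at most $3r$ of them, the coordinates $v_k$ with $|k-j|\leq3$ have a common value $c=c(j)$. For such $j$ we apply \eqref{cong} to $\one$ and use that $G=B$ outside the band. This gives
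\begin{equation}\label{quiet}
u_j(v)\equiv c+\sum_{k\in K}b_{kj}(v_k-c)p_k^{-1}\pmod{p_j}.
\end{equation}
So $u_j(v)$ depends only on the $j$-th column of $B$.

Since $v$ is nonstandard, for each of its at most $r+1$ values $c$ we can fix $k=k(c)$ with $p_k\nmid v_k-c$. We discard $j$ if, for $c=c(j)$ and $k=k(c)$, one has
\[ (v_k-c)p_k^{-1}\equiv t\pmod{p_j} \]
with an integer $|t|\leq n^{1/8}$. In this case $p_j\geq P/3$ divides the nonzero integer $v_k-c-tp_k$, whose absolute value is less than $(P/3)^2$. Thus each pair $(c,t)$ removes at most one index. In total we lose $O(n^{7/8})$ indices, and at least $n/5$ remain. The set of remaining indices depends only on $v$.

For a remaining $j$, fix all variables in the $j$-th column except $\xi_{k(c),j}$. By \eqref{quiet}, the two possible values of $u_j(v)$ cannot both lie in $[0,n^{1/8}]$. Hence the events $u_j(v)>n^{1/8}$ are independent and have probability at least $1/2$. But \eqref{bad} allows at most $Pn^{-1/8}=o(n)$ of them to occur. By Hoeffding's inequality, \eqref{bad} has probability at most $e^{-n/40}$.

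By \eqref{count}, there are only $\exp(O(n^{3/4}\log n))$ vectors in this case. Their total contribution is $o(1)$.

\medskip
{\em Case 2: $r>n^{3/4}$.} Here we use the randomness of the $\eta^{(s)}$. Call a jump $k$ {\em good} if $k>1$ and $p_{k-1}\nmid v_k-v_{k+2}$. At most $8$ coordinates satisfy $v_k\geq p_k/2$, and a jump $k>1$ that is not good involves one of them. So we can choose $r':=r-17$ good jumps.

We reveal $B,\eta^{(1)},\eta^{(2)},\ldots$ in this order. Let $k$ be a good jump and $j:=k-1$. The last matrix that affects the $j$-th column is $\eta:=\eta^{(j)}$. Since $\varphi(\eta)=0$, we have $\eta_{kj}p_k^{-1}+\eta_{k+2,j}p_{k+2}^{-1}\equiv0\pmod{p_j}$. So the contribution of $\eta$ to $u_j(v)$ is
\[ \eta_{kj}(v_k-v_{k+2})p_k^{-1}\pmod{p_j}. \]
By \ref{square}(ii), it is an injective function of $\eta\in U_j$. Hence, given everything revealed before $\eta$, each value of $u_j(v)$ has probability at most $16/(\varepsilon^3p_j)$.

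For our $r'$ indices $j$, the number of tuples of nonnegative integers $u_j$ with $\sum u_j/p_j\leq1$ is at most $2^{r'}\prod p_j/r'!$. Indeed, the unit cubes based at these points lie in the simplex $u_j\geq0$, $\sum u_j/p_j\leq2$. So \eqref{bad} has probability at most $(32/\varepsilon^3)^{r'}/r'!$.

We multiply this by \eqref{count} and use the estimates $\binom ab\leq(ea/b)^b$ and $1/r'!\leq n^{17}(e/r)^r$. The vectors with $r$ jumps contribute at most
\[ n^{19}\Big(\frac{c_0nP}{r^3}\Big)^r, \]
where $c_0$ is a constant. Since $nP/r^3=O(n^{-1/4}\log n)$, the sum over $r>n^{3/4}$ is $o(1)$.
\end{proof}

\begin{theorem}\label{exist}
For large $n$ and the primes of \ref{primes}, there are at least $2^{3n^2/16-O(n)}$ isolated matrices.
\end{theorem}

\begin{proof}
By \ref{standard} and \ref{random}, the first half of (I1) holds with probability $1-o(1)$. These proofs use only \eqref{cy}, \eqref{bounds}, Proposition \ref{primes}, the distribution of $B$ and the $\eta^{(s)}$, and the fact that $G_0$ is determined by $B$ and supported on the band. All this is symmetric in $J$ and $K$. So the second half also holds with probability $1-o(1)$.

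The row $k=2$ and the column $j=1$ are positive by construction. Every row and column contains at least $n/5$ random variables $\xi_{kj}$ outside the band. Hence (I2) holds with probability $1-o(1)$.

There are $3n^2/16-O(n)$ random variables $\xi_{kj}$ outside the band, and $G$ determines their values. For large $n$, at least half of all systems of values must occur for some isolated matrix.
\end{proof}

\section{The pencil of Calabi-Yau hypersurfaces}

In the rest of the paper $G$ is an isolated matrix. By (I2), we have $|J|,|K|\geq5$. For $\psi\in\C$ we put
\[ F_\psi:=W+\psi z_1\cdots z_n,\qquad R:=\C[z_1,\ldots,z_n]/(F_\psi),\qquad X=X_\psi:={\rm Proj}\,R\subset\P(w). \]
The intersection of $X$ with the torus $\T:={\rm Spec}\,\C[M]$ is
\[ Z_\psi=\{f+\psi=0\},\qquad f:=\sum_{i=1}^nz^{m_i}. \]
Let $C:={\rm Spec}\,R$ be the affine cone, and let $C^\circ\subset C$ be the open set of smooth points with trivial stabilizer in $\C^*$.

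\begin{prop}\label{sing}
The hypersurface $Z_\psi$ is either smooth or has one ordinary double point. The complement of $C^\circ$ in $C$ has codimension at least $4$.
\end{prop}

\begin{proof}
At a singular point of $Z_\psi$ we have $\sum_iz^{m_i}m_i=0$ and $\sum_iz^{m_i}=-\psi$. Therefore $z^{m_i}=-\psi q_i^\vee$ for all $i$, and $\psi\neq0$. These values determine the point, because the $m_i$ generate $M$. In logarithmic coordinates the Hessian of $f$ is $-\psi\sum_iq_i^\vee m_i\otimes m_i$. It is nondegenerate since all $q^\vee_i$ are positive.

At a point of $C$ with $z_1\cdots z_n=0$, the vector $(z_l\,\partial F_\psi/\partial z_l)_l$ equals $\sum_iz^{a_i}a_i$. It can vanish only if all $z^{a_i}$ vanish. So the singular points of this kind lie in the subspace $\{z_j=0\;\forall j\in J\}$, which has codimension at least $5$ in $\C^n$.

Finally, suppose that a point is fixed by a subgroup of $\C^*$ of prime order $\ell$. Then $z_i=0$ whenever $\ell\nmid w_i$. There are at least five such indices. This follows from \ref{weights}(i) and (I2) if $\ell\mid h$, and otherwise we can take all $i\in J$.
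\end{proof}

So $C$ is a connected normal hypersurface, and $X$ is an irreducible normal variety of dimension $d-1$. The set $C^\circ$ is a principal $\C^*$-bundle over a smooth open subset $X^\circ\subset X$, whose complement has codimension at least $4$.

\begin{theorem}\label{geom}
For every $\psi\in\C$ the following statements hold.

{\rm (i)} The class group of $X$ is $\Z$, generated by $\cO(1)$. So $X$ is $\Q$-factorial with Picard number one. One has $R=\bigoplus_{l\in\Z}H^0(X^\circ,\cO(l))$, and $H^i(X^\circ,\cO(l))=0$ for $i=1,2$ and all $l\in\Z$.

{\rm (ii)} $X$ is a Calabi-Yau variety with terminal singularities.

{\rm (iii)} Every finite morphism from a normal variety onto $X$ that is \'etale in codimension one is an isomorphism.

{\rm (iv)} The identity is the only automorphism of $X$ that preserves a nonzero holomorphic $(d-1)$-form.
\end{theorem}

\begin{proof}
(i) A local complete intersection that is factorial in codimension $\leq3$ is factorial \cite[XI, 3.14]{SGA2}. So $C$ is factorial at its vertex, and hence the graded ring $R$ is factorial. Its units are constant. Therefore the $\C^*$-equivariant line bundles on $C^\circ$ are classified by the characters of $\C^*$, and ${\rm Cl}(X)={\rm Pic}(X^\circ)=\Z$. Further,
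\[ \bigoplus_{l\in\Z}H^i(X^\circ,\cO(l))=H^i(C^\circ,\cO). \]
Since $R$ is Cohen-Macaulay, its local cohomology with support in $C\setminus C^\circ$ vanishes in degrees $\leq3$. This gives the remaining assertions.

(ii) The residue of $dz_1\wedge\cdots\wedge dz_n/F_\psi$ has no zeros on $C^\circ$ and has weight $\sum_iw_i-h=0$. Its contraction with the Euler field descends to a form $\omega$ without zeros on $X^\circ$. So $K_X\sim0$. Up to a constant, $\omega$ is the residue of $\Omega_\T/(f+\psi)$, where $\Omega_\T$ is the invariant volume form of $\T$.

Choose a regular fan that refines the fan of $\P(w)$ and the normal fan of $\Delta$. Let $\widehat X$ be the closure of $Z_\psi$ in its toric variety. The part of $f+\psi$ on a proper face of $\Delta$ has affinely independent exponents, so its zero set in $\T$ is smooth. Hence $\widehat X$ meets all boundary orbits transversally. By \ref{sing}, it is smooth except for at most one ordinary double point, which is terminal.

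Let $\nu$ be the primitive generator of a ray and $D_\nu$ the corresponding toric divisor. The order of $\omega$ along $\widehat X\cap D_\nu$ is $-\ord_\Delta(\nu)-1$, because $\Omega_\T$ has order $-1$ and $f+\psi$ has order $\ord_\Delta(\nu)$ along $D_\nu$ (cf.\ \cite[Theorem 2.23]{Bat17}). By \ref{pair}, this number is positive unless $\nu$ is one of the $\nu_i$. Every component of $\widehat X\cap D_{\nu_i}$ meets the open orbit of $D_{\nu_i}$, so it is not contracted by $\widehat X\to X$. Thus all exceptional divisors on the terminal variety $\widehat X$ have positive discrepancy, and $X$ is terminal.

(iii) By purity of the branch locus, such a morphism is \'etale over $X^\circ$. It pulls back to a connected finite \'etale covering of $C^\circ$. Purity also holds for complete intersections along closed subsets of codimension $\geq3$ \cite[X, 3.4]{SGA2}, so this covering extends to an \'etale covering of $C$. Since $C$ is contractible, its degree is $1$.

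(iv) An automorphism preserves the class of $\cO(1)$. By (i), it comes from a graded automorphism of $R$. By \ref{unique}, the latter has the form $z_i\mapsto t_iz_i$. It multiplies $F_\psi$ by a constant $\lambda$, so that $t^{a_i}=\lambda$ for all $i$, and it multiplies $\omega$ by $t_1\cdots t_n/\lambda$. If $\omega$ is preserved, then $t^{m_i}=1$ for all $i$. Since the $m_i$ generate $M$, the automorphism is the identity on $\T$.
\end{proof}

\section{Links of the hypersurfaces $X_\psi$}

\begin{prop}\label{BF}
Let $Y$ be a Calabi-Yau variety linked to $X=X_\psi$ by {\rm (B)} or {\rm (F)}. Then $Y\cong X$.
\end{prop}

\begin{proof}
(B) By \cite[Corollary 1.4.3]{BCHM10}, there is a crepant birational morphism $Y'\to Y$ with $Y'$ projective, $\Q$-factorial and terminal. Birational terminal varieties with nef canonical class are isomorphic in codimension one \cite[Corollary 3.54]{KM98}. So an ample divisor on $Y'$ corresponds to a positive multiple of $\cO(1)$ on $X$, and the two section rings agree. Hence $Y'\cong X$. Since the Picard number is one, the morphism $Y'\to Y$ contracts no curve and is an isomorphism.

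(F) Under a finite surjective morphism of Calabi-Yau varieties, the volume form pulls back to a nonzero section of a trivial line bundle. So the morphism is \'etale in codimension one. For a morphism $Y\to X$ we now apply \ref{geom}(iii). For a morphism $X\to Y$, the Galois closure is again \'etale in codimension one over $X$, so it equals $X$. Thus $Y=X/\Gamma$ for a finite group $\Gamma$ that preserves the volume form. By \ref{geom}(iv), this group is trivial.
\end{proof}

The next statement is proved by Schlessinger's method \cite{Sch71} of restricting a deformation to a large open subset.

\begin{prop}\label{formal}
Let $X^{(r)}$ $(r\geq0)$ be a compatible system of flat deformations of $X=X_{\psi_0}$ over the rings $\mathcal A_r:=\C[t]/(t^{r+1})$. Then it is induced from the pencil by a power series $\psi(t)$ with $\psi(0)=\psi_0$.
\end{prop}

\begin{proof}
Let $V_r\subset X^{(r)}$ be the open subscheme with underlying space $X^\circ$. Since $H^2(X^\circ,\cO)=0$, the line bundle $\cO(1)$ lifts to compatible line bundles $\mathcal L_r$ on the $V_r$. Put
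\[ R^{(r)}:=\bigoplus_{l\in\Z}H^0(V_r,\mathcal L_r^{\otimes l}). \]
Since $H^1(X^\circ,\cO(l))=0$ for all $l$, the maps $R^{(r+1)}\to R^{(r)}$ are surjective, $R^{(r)}$ is flat over $\mathcal A_r$, and $R^{(r)}/(t)=R$.

We lift the $z_i$ compatibly. By Nakayama's lemma and flatness, $R^{(r)}$ is the quotient of $\mathcal A_r[z]$ by a homogeneous lift of $F_{\psi_0}$. This lift is unique if we require the coefficient of $z^{a_1}$ to be $1$. By (I1), the limit of these lifts has the form
\[ \sum_{i=1}^nc_i(t)z^{a_i}+c_0(t)z_1\cdots z_n,\qquad c_1(0)=\cdots=c_n(0)=1. \]
Since $A$ is invertible over $\Q$, we can rescale the $z_i$ by elements of $1+t\C[[t]]$ so that this polynomial becomes $F_{\psi(t)}$.

The sections $z_i$ define a morphism $V_r\to{\rm Proj}\,R^{(r)}$ which reduces modulo $t$ to the inclusion $X^\circ\subset X$. By flatness, it is an open embedding. Both $X^{(r)}$ and ${\rm Proj}\,R^{(r)}$ are flat deformations of the normal variety $X$. By induction on $r$, their structure sheaves are the direct images of their restrictions to $X^\circ$. So the embeddings extend uniquely to compatible isomorphisms $X^{(r)}\cong{\rm Proj}\,R^{(r)}$.
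\end{proof}

To control specializations we use the weight function of a volume form (see \cite{MN15}). Let $\cY\to S$ be a flat projective family of $(d-1)$-dimensional Calabi-Yau varieties over a smooth connected curve. Let $t$ be a local parameter at $s\in S$, and let $\Omega\neq0$ be a rational $d$-form on $\cY$ whose divisor is supported in fibres. For a prime divisor $D$ over $s$ on a normal birational model of $\cY$ we put
\[ {\rm wt}(D):=\frac{1+\ord_D\Omega}{\ord_Dt}. \]
We identify divisors that define the same valuation. The following fact is well known.

\begin{prop}\label{weight}
One has ${\rm wt}(D)>{\rm wt}(\cY_s)$ for every $D\neq\cY_s$.
\end{prop}

\begin{proof}
The variety $\cY$ is normal and Gorenstein, because its fibres are. The fibre $\cY_s$ is a Cartier divisor with canonical singularities. By inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair $(\cY,\cY_s)$ is purely log terminal near $\cY_s$. Put $c:={\rm wt}(\cY_s)$. Near $\cY_s$ the divisor of $t^{-c}\Omega$ is $-\cY_s$. So the log discrepancy of $D$ is $1+\ord_D\Omega-c\,\ord_Dt$, and it is positive.
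\end{proof}

\begin{theorem}\label{closed}
The varieties $X_\psi$ $(\psi\in\C)$ form a whole component of the Calabi-Yau web.
\end{theorem}

\begin{proof}
By \ref{geom}(ii), they are linked to each other by (D). In view of \ref{BF}, it remains to consider a family $\cY\to S$ as in (D) with one fibre isomorphic to some $X_{\psi_0}$. We must show that every closed fibre belongs to the pencil. Any two closed points of $S$ are joined by a chain of irreducible curves, so we may assume that $S$ is a smooth connected curve.

Consider the scheme over $S\times\mathbb A^1$ that parametrizes isomorphisms between fibres of $\cY$ and members of the pencil. It is locally of finite type, since both families are flat and projective. By \ref{formal}, it has a $\C[[t]]$-point whose generic point lies over the generic point of $S$. Hence it has a point over a finite extension of $\C(S)$. We replace $S$ by its normalization in this extension. Then there is a rational function $\psi$ on $S$ such that the generic fibre of $\cY$ is $X_\psi$. Let $s\in S$ be a closed point.

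Suppose that $\psi$ is regular at $s$. Near $s$ we have two Calabi-Yau families with the same generic fibre, namely $\cY$ and the pull back of the pencil. We take $\Omega:=\omega\wedge dt$. By \ref{weight}, each of the two special fibres is the unique divisor of minimal weight. So they define the same valuation and are birational. By \ref{BF}, we obtain $\cY_s\cong X_{\psi(s)}$.

It remains to exclude a pole of $\psi$ at $s$. In this case $\psi$ is not constant, and the rational map $\cY\dashrightarrow\T$ is dominant. Let $\Omega$ be the pull back of $\Omega_\T$. Since $f=-\psi$ on $\cY$, it is a constant multiple of $\omega\wedge d\psi$, so its divisor is supported in fibres. As a product of logarithmic differentials, $\Omega$ has at most a simple pole along any divisor. Hence ${\rm wt}(\cY_s)\geq0$.

For each $i$ the function $f$ has a simple pole along the toric divisor $D_{\nu_i}$, because $\ord_\Delta(\nu_i)=-1$. So $-f$ defines a smooth morphism to $\P^1$ near the generic point of $D_{\nu_i}$. Its base change by $\psi\colon S\to\P^1$ is a smooth birational model of $\cY$. This model contains a divisor $D_i$ over $s$ which dominates $D_{\nu_i}$, and $\Omega$ has a simple pole along $D_i$. Thus $D_1$ and $D_2$ are two different divisors of weight $0$. This contradicts \ref{weight}.
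\end{proof}

\section{The stringy $E$-function}

The transposed weights are $w_i^\vee=h^\vee q_i^\vee$, where $h^\vee=\prod_{k\in K}p_k$. By \ref{pair}, the vertices of the pseudoreflexive simplex $\Delta$ generate $M$ and satisfy $\sum_iw_i^\vee m_i=0$. For such a simplex, Batyrev \cite[Theorem 1.2]{Bat20} expressed the stringy $E$-function of a Calabi-Yau model $X$ of a nondegenerate hypersurface by a formula of Vafa type. We need only its specialization to $v=1$:
\begin{equation}\label{vafa}
E_{\rm str}(X;u,1)=\frac1{h^\vee}\sum_{l=0}^{h^\vee-1}\pm u^{c_l}\sum_{\tau^{h^\vee}=u}\Phi_l(\tau),\qquad
\Phi_l(\tau):=\prod_{i\,:\,lq_i^\vee\in\Z}\frac{\tau^{w_i^\vee}-\tau^{h^\vee}}{1-\tau^{w_i^\vee}}.
\end{equation}
Here the sign and the integer $c_l$ depend only on $l$.

\begin{theorem}\label{pole}
For every $\psi\in\C$, the function $E_{\rm str}(X_\psi;u,v)$ is not a polynomial.
\end{theorem}

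\begin{proof}
We use the transposed versions of \ref{weights} and \ref{unique}. Put $b:=w_1^\vee$. Since the column $j=1$ has no zero entries, $b$ is coprime to $h^\vee$. By \ref{unique}, we have $b\geq n$ and $b\nmid w_i^\vee$ for $i\neq1$. Moreover $b\nmid h^\vee-w_i^\vee$ for $i\neq1$. Otherwise there would be a solution $y$ of $\langle y,q^\vee\rangle=1$ with support $\{1,i\}$, which is excluded by (I1) and (I2).

Let $\zeta$ be a primitive $b$-th root of unity. Then $u_0:=\zeta^{h^\vee}$ is also a primitive $b$-th root of unity. Suppose that $\tau^{h^\vee}=u_0$ and that $\Phi_l$ has a pole at $\tau$. The order of $\tau$ is a multiple of $b$, and it divides a weight $w_i^\vee$ occurring in $\Phi_l$. This forces $i=1$, and then $\tau=\zeta$ and $l=0$. Conversely, $\Phi_0$ does have a pole at $\zeta$, because none of its numerators vanishes there. So exactly one term of \eqref{vafa} has a pole at $u_0$. This proves the theorem when $Z_\psi$ is smooth.

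If $Z_\psi$ has an ordinary double point, we compute $E_{\rm str}$ on the blow up of $\widehat X$ at this point. The boundary strata of $\widehat X$ and their discrepancies do not depend on $\psi$. The exceptional quadric has discrepancy $d-3$. So $E_{\rm str}(X_\psi;u,1)$ differs from \eqref{vafa} by a rational function with denominator $u^{d-2}-1$. Since $b>d$, the pole at $u_0$ survives.
\end{proof}

\begin{cor}\label{nomirror}
No Calabi-Yau variety $Y$ satisfies \eqref{mirror} with $X=X_\psi$.
\end{cor}

\begin{proof}
We argue as in \cite[Section 1]{Bat20}. The left side of \eqref{mirror} has a denominator which is a product of factors $(uv)^a-1$. The right side has one which is a product of factors $u$ and $v^a-u^a$. These denominators are coprime, so both sides would be polynomials.
\end{proof}

We can now collect our results.

\begin{theorem}\label{main}
For every sufficiently large $d$, the web of $(d-1)$-dimensional Calabi-Yau varieties has at least $2^{d^2/6}$ components with the following properties.

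{\rm (i)} The component consists of one pencil of hypersurfaces $X_\psi$ $(\psi\in\C)$ in a weighted projective space. Their Newton polytope is a pseudoreflexive simplex $\Delta$. They are terminal, have class group $\Z$, and have no nontrivial coverings \'etale in codimension one.

{\rm (ii)} No member of the component passes the mirror test \eqref{mirror} with any Calabi-Yau variety.

{\rm (iii)} The component contains no smooth variety, no variety with only quotient singularities, and no Calabi-Yau model of a nondegenerate hypersurface with reflexive Newton polytope.

The Mavlyutov dual simplex $\Delta^\vee$ defines a component with the same properties.
\end{theorem}

\begin{proof}
By \ref{pair}, \ref{geom}, \ref{closed} and \ref{nomirror}, every isolated matrix gives a component satisfying (i) and (ii). The varieties listed in (iii) have polynomial stringy $E$-functions \cite{BB96,Bat98,Yas04}, so (iii) follows from \ref{pole}. The vertices $\nu_i$ of $\Delta^\vee$ generate $N$ and satisfy $\sum_iq_i\nu_i=0$. By the transposed version of \ref{pair}, this identifies $\Delta^\vee$ with the Newton simplex of the transposed pencil. So the last statement follows from \ref{symm}.

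It remains to count the components. By \ref{geom}(i), the variety $X_\psi$ determines the graded ring $R$, and hence the weights $w_i$ up to order. The ordered weights determine $G$, since $z^{a_k}$ and $z_1\cdots z_n$ are the only monomials of degree $h$ containing $z_k$ $(k\in K)$. So one component comes from at most $n!$ isolated matrices. By \ref{exist}, the number of components is at least $2^{3n^2/16-O(n)}/n!$. This exceeds $2^{d^2/6}$ for large $d$.
\end{proof}

\begin{remark}
The bound on $d$ that comes out of Section 3 is very large, and we have not tried to optimize it. It would be interesting to know the smallest $d$ for which toric Calabi-Yau hypersurfaces lie in more than one component of the web in the sense of \ref{web}. By the results of Kreuzer and Skarke, it is at least $5$. Our varieties are singular and of high dimension, so Theorem \ref{main} does not decide the original conjecture for smooth threefolds.
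\end{remark}

\end{document}
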